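# The Complete Effective Lagrangian of Darkly Charged ALPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion-like particles that carry a conserved dark charge (DALPs) have no $d=5$ couplings to the Standard Model (SM), and their leading interactions were recently found to be two $d=6$ operators. That analysis used strictly invariant Lagrangians, with SM fields inert under the whole dark group. We drop both restrictions and classify the DALP–SM interactions of a general breaking $G\to H$ to all orders. We prove that exactly two further families exist. The first couples DALP pairs to the currents of $\mathsf B/3-\mathsf L_{e,\mu,\tau}$ at $d=6$, with quantized coefficients. The second couples three DALPs to hypercharge at $d=7$. We then obtain a non-redundant operator basis at every dimension, together with its exact Hilbert series, and list the basis through $d=9$ for an arbitrary coset. The topology of $G/H$ enters the classification only at $d=6$ and $d=7$.

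## 1 Introduction

Goldstone bosons are often the only light remnants of a hidden symmetry, and their couplings to the SM can be studied without knowing the dynamics that produced them. For a neutral axion-like particle (ALP) these couplings begin at $d=5$ [1]. Arenaza et al. [2] observed that all of them are forbidden if the Goldstone bosons are charged under the unbroken dark group. Using the Callan–Coleman–Wess–Zumino (CCWZ) construction [3], they found a Higgs portal and a hypercharge portal at $d=6$, and tabulated operator structures with examples up to $d=9$.

Two possibilities lie outside that analysis. First, a Lagrangian need only be invariant up to a total derivative [4]. Such terms have been classified for Goldstone bosons alone [5] and with a subgroup of $G$ gauged [6]. A known example couples a vector field to the Goldstone–Wilczek current [7], and has been used as a dark photon portal [8].

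Second, SM fields without dark charge may still pick up a phase under the broken symmetries. This produces an interaction of Weinberg–Tomozawa type [9]. Davighi and collaborators found such a coupling between $SU(2)/U(1)$ Goldstone bosons and quark currents when completing their topological portal [10–12]. Ref. [11] also treats $\mathbb{CP}^n$ and mentions coupling the photon to dark baryon number. These examples leave open what the full set of DALP interactions is.

Even among strictly invariant operators, we know of no minimal basis for a general coset. Bases through $d=8$ exist for a single ALP [13, 14]. The Hilbert series of Ref. [15] applies to any coset, but it contains a correction term which for Goldstone bosons has been enumerated by hand [16] or conjectured [17].

In this paper we settle both questions for DALPs. We show that the two mechanisms above are the only ones at any order, and find all their realizations. We prove that the correction to the Hilbert series vanishes for strictly invariant portal operators, and derive a basis whose elements have independent scattering amplitudes. The proofs use descent equations [18] and the description of operators by polynomials in momenta and spinors [15, 19].

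Sec. 2 summarizes the results, and is all that is needed for the phenomenology in Sec. 4. The classification and examples are in Sec. 3. Ultraviolet (UV) completions are discussed in Sec. 5, and we conclude in Sec. 6. Proofs are given in the appendices.

## 2 The Complete Dark Chiral Lagrangian: Summary

Let a compact global symmetry $G$ break to a connected subgroup $H$, with the DALPs in the representation $\mathbf R$ of $H$. We neglect explicit breaking of $G$ and make three assumptions, the first of which is that of Ref. [2].

- **[C1]** $\mathbf R$ contains no singlet.
- **[D1]** The Lagrangian is a local, Poincaré-invariant power series in DALP and SM fields. It changes at most by a total derivative under SM gauge transformations and under $G$, which acts in the general CCWZ form (3.2).
- **[D2]** Rotating the DALPs alone by $H$ is a symmetry. Thus SM particles carry no dark charge.

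A *portal operator* is one that contains both DALP and SM fields. By [C1] and [D2] it contains at least two DALPs.

The answer depends on a few integers. Let $n_S$ and $n_A$ count the symmetric and antisymmetric $H$-invariant tensors $S_{ij}$ and $A_{ij}$. Let $t_S,t_M,t_A$ count the three-index invariants of symmetric, mixed and antisymmetric type, so that $\mathbf R^{\otimes3}$ has $t_S+2t_M+t_A$ singlets. Finally, $b_2$ and $b_3$ are Betti numbers of $G/H$, given in group-theoretic terms in Sec. 3.5.

The complete portal Lagrangian through $d=7$ is

$$
\begin{aligned}
\mathcal L={}&S_{ij}\,u^i_\mu u^{j\mu}\,\phi^\dagger\phi+A_{ij}\,u^i_\mu u^j_\nu B^{\mu\nu}\\
&-\sum_{r=e,\mu,\tau}q_{\alpha r}\,\Gamma^\alpha_\nu\,J^\nu_{\mathsf B/3-\mathsf L_r}
+\frac1{3!}\,\omega_{ijk}\,\epsilon^{\mu\nu\rho\sigma}B_\mu u^i_\nu u^j_\rho u^k_\sigma .
\end{aligned}\tag{2.1}
$$

Here $\phi$ is the Higgs doublet, $B_\mu$ is the hypercharge field, and $\mathsf B,\mathsf L_r$ are baryon and lepton numbers. The CCWZ fields $u\sim\partial a/f_a$ and $\Gamma\sim a\,\partial a/f_a^2$ are defined in Eq. (3.1).

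The first line is the result of Ref. [2]. The third term, the *current portal*, is also of dimension six. In it, $\alpha$ runs over the $b_2$ abelian generators of $H$, and the $q_{\alpha r}$ are quantized. In the last term, $\omega_{ijk}$ is an antisymmetric invariant obeying

$$\omega_{m[ij}f_{kl]m}=0,\tag{2.2}$$

where $f_{ijk}$ are the structure constants with three broken indices.

For $q=0$ and three generations, the number $N_d$ of independent real portal couplings of dimension $d$ is

$$
\begin{aligned}
N_6&=n_S+n_A, & N_8&=111\,n_S+104\,n_A,\\
N_7&=n_A-b_2+b_3,\qquad & N_9&=12\,n_S+6\,n_A+47\,t_S+49\,t_M+46\,t_A .
\end{aligned}\tag{2.3}
$$

Table 1 lists the operators, and Eq. (3.7) gives $N_d$ for every $d$. For $q\neq0$ one keeps the operators that conserve the charges appearing in the current portal.

## 3 The Complete Dark Chiral Lagrangian

### 3.1 The CCWZ construction

By [C1], any central generator of $G$ is unbroken and acts trivially on the DALPs. We discard such generators and take $G$ semisimple and simply connected. With orthonormal unbroken generators $T_\alpha$ and broken generators $X_i$, define $\xi=e^{i\theta^iX_i}$, where $\theta^i=a_i/f_{a,i}$, and

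$$
\xi^{-1}d\xi=iu^iX_i+i\Gamma^\alpha T_\alpha,\qquad u^i=d\theta^i+\dots,\qquad \Gamma^\alpha=\tfrac12f_{\alpha ij}\theta^id\theta^j+\dots\tag{3.1}
$$

A non-linear realization of $G$ can be brought to the standard form [3]

$$\xi\to g\,\xi\,h^{-1},\qquad \chi\to\rho(h)\,\chi ,\tag{3.2}$$

where $h=h(g,\theta)\in H$, and $\chi$ denotes the SM fermions and Higgs field. The representation $\rho$ commutes with Lorentz and gauge transformations, and the SM gauge fields are taken to be invariant. Writing $Q_\alpha=\rho(T_\alpha)$, the covariant derivative is

$$\nabla_\mu\chi=(D_\mu+i\Gamma^\alpha_\mu Q_\alpha)\chi,\qquad D_\mu=\partial_\mu+ig_1YB_\mu+\dots\tag{3.3}$$

We call an operator *strictly invariant* if it is a singlet built from $u_\mu$, $\chi$, the SM field strengths and their covariant derivatives. Its dimension is that of its term with the fewest fields. The Higgs mass parameter is treated as a spurion of dimension two.

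### 3.2 Leading order: the current portal

Ref. [2] takes $\rho=1$. This is stronger than [D2], because $\rho(H)$ may be a separate accidental symmetry of the SM.

**Proposition 1.**

(a) *Up to a redefinition of $B_\mu$, the $Q_\alpha$ are combinations of $\mathsf B,\mathsf L_e,\mathsf L_\mu,\mathsf L_\tau$, and they vanish for the non-abelian generators of $H$.*

(b) *The local anomalies of $G$ that involve SM gauge fields cancel if and only if*

$$Q_\alpha=\sum_rq_{\alpha r}\,(\mathsf B/3-\mathsf L_r).\tag{3.4}$$

*The corresponding $q_{\alpha r}$ form a lattice of rank $3b_2$.*

(c) *Different pairs $(A,q)$ give different $d=6$ amplitudes.*

Inserting Eq. (3.3) in the fermion kinetic terms gives the current portal of Eq. (2.1). Its invariance is easy to check. For $h=e^{i\beta^\alpha T_\alpha}$, the abelian components of $\Gamma$ shift by $-d\beta^\alpha$, which cancels the variation of the kinetic terms. The operator also respects [D2], so the lightest DALP remains stable. By part (c), it cannot be traded for the two operators of Ref. [2].

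The remaining sigma-model anomalies [20] are the cubic and gravitational ones. They vanish if all $Q_\alpha$ are proportional to one difference $\mathsf L_r-\mathsf L_s$. For any other choice in Eq. (3.4), they can be cancelled by three right-handed neutrinos, whose own operators we do not list.

Neutrino masses restrict $q$ further if $G$ is to be exact. Generic Dirac masses leave only $\mathsf B-\mathsf L$. In the other cases, including generic Majorana masses, $G$ is broken by terms proportional to $m_\nu$, while [D2] stays exact.

### 3.3 Invariance up to total derivatives

**Proposition 2.** *Under [C1], [D1] and [D2], the part of the Lagrangian that contains SM fields is, up to a total derivative, a sum of strictly invariant operators and a term*

$$B\wedge\omega,\qquad \omega=\tfrac1{3!}\omega_{ijk}\,u^i\wedge u^j\wedge u^k,\qquad d\omega=0 ,\tag{3.5}$$

*with $B=B_\mu dx^\mu$ and $\omega_{ijk}$ an $H$-invariant tensor. Conversely, every such term is allowed.*

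In the exterior derivative of an invariant form the terms containing $\Gamma$ cancel, so one may use $du^i=\frac12f_{ijk}u^j\wedge u^k$. Hence $d\omega=0$ is Eq. (2.2).

The proposition shows that the CCWZ rules miss nothing at $d=6$ or at any $d\ge8$. In particular, for $\rho=1$ it proves that the two $d=6$ operators of Ref. [2] are exhaustive.

### 3.4 A minimal basis at every dimension

A *free operator* is a polynomial in $\partial_\mu\theta$, $\chi$, the linearized field strengths and their derivatives. It is *covariantized* by replacing $\partial_\mu\theta\to u_\mu$ and $\partial\to\nabla$, and by restoring the full field strengths. Its *contact amplitude* is its vertex evaluated on massless external states with conserved momentum.

**Proposition 3.** *For fixed $\rho$, the following operators span all portal interactions modulo total derivatives and field redefinitions:*

1. *$A_{ij}u^i_\mu u^j_\nu B^{\mu\nu}$, for a basis of the invariants $A_{ij}$;*
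2. *$B\wedge\omega$, for a basis of the closed invariant three-forms;*
3. *covariantized free singlet portal operators with at least four fields, for any maximal set with linearly independent contact amplitudes.*

*No non-zero combination of them leaves all tree amplitudes unchanged at first order.*

To count these operators, let $g\in SU(2)\times SU(2)$ represent the Lorentz group and let $x$ track the dimension. The character of the on-shell $H$-singlet dark operators is

$$
Z_D=\int_Hdh\,\exp\sum_{m\ge1}\frac{\mathrm{ch}_{\mathbf R}(h^m)}{m}\sum_{r\ge1}x^{m(r+1)}\,\mathrm{ch}_{(\frac r2,\frac r2)}(g^m),\tag{3.6}
$$

and $Z_{\rm SM}$ is the corresponding character of on-shell gauge-singlet SM operators [15].

**Corollary.** *For $\rho=1$,*

$$
\sum_dN_d\,x^d=\int dg\,\det(1-xg)\,(Z_D-1)(Z_{\rm SM}-1)-n_Ax^6+(n_A-b_2+b_3)\,x^7 ,\tag{3.7}
$$

*where the determinant is taken in the vector representation.*

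There are no further correction terms. For $d\ge8$, therefore, $N_d$ depends only on $H$ and $\mathbf R$. App. B evaluates Eq. (3.7) through $d=9$ and shows that Table 1 is a basis.

| $d$ | Operator | Real couplings | Amplitude |
|---|---|---|---|
| 6 | $S\,\phi^\dagger\phi$ | $n_S$ | $s_{12}$ |
| 6 | $A_{\mu\nu}B^{\mu\nu}$ | $n_A$ | Eq. (A.1) |
| 7 | $B\wedge\omega$ | $n_A-b_2+b_3$ | $\epsilon(p_1,p_2,p_3,\varepsilon_4)$ |
| 8 | $S\,(\phi^\dagger\phi)^2$ | $n_S$ | $s_{12}$ |
| 8 | $S\,D_\mu\phi^\dagger D^\mu\phi,\ \ S_{\mu\nu}D^\mu\phi^\dagger D^\nu\phi$ | $2n_S$ | $s_{12}^2,\ \ s_{13}^2+s_{14}^2$ |
| 8 | $S\,FF,\ \ S\,F\tilde F$ | $6n_S$ | $s_{12}\langle34\rangle^2$ |
| 8 | $(S_{\mu\nu}-\frac14\eta_{\mu\nu}S)F^{\mu\rho}F^\nu{}_\rho$ | $3n_S$ | $\langle3\vert p_1\vert4]^2$ |
| 8 | $S\,\bar\psi\psi'\phi$ | $6n_g^2n_S$ | $s_{12}\langle34\rangle$ |
| 8 | $S_{\mu\nu}\,\bar\psi\gamma^\mu i\overleftrightarrow\nabla{}^\nu\psi$ | $5n_g^2n_S$ | $(s_{13}-s_{14})\langle3\vert p_1\vert4]$ |
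| 8 | $A_{\mu\nu}\,\partial^\mu j^\nu$ | $n_jn_A$ | $s_{12}\,p_1\cdot j$ |
| 8 | $A_{\mu\nu}\phi^\dagger F^{\mu\nu}\phi,\ \ A_{\mu\nu}\phi^\dagger\tilde F^{\mu\nu}\phi$ | $4n_A$ | $\langle3\vert p_1p_2\vert3\rangle$ |
| 8 | $A_{\mu\nu}\,\bar\psi\sigma^{\mu\nu}\psi'\phi$ | $6n_g^2n_A$ | $\langle3\vert[p_1,p_2]\vert4\rangle$ |
| 9 | $S\,(\ell\phi)(\ell\phi)$ | $n_g(n_g+1)n_S$ | $s_{12}\langle34\rangle$ |
| 9 | $A_{\mu\nu}(\ell\phi)\sigma^{\mu\nu}(\ell\phi)$ | $n_g(n_g-1)n_A$ | $\langle3\vert[p_1,p_2]\vert4\rangle$ |
| 9 | $T_{(ij)k}\,u^i\cdot u^j\,u^k_\mu\,\partial^\mu(\phi^\dagger\phi)$ | $t_S+t_M$ | $s_{12}(s_{13}+s_{23})$ |
| 9 | $T_{(ij)k}\,u^i\cdot u^j\,u^k_\mu\,j^\mu$ | $n_j(t_S+t_M)$ | $s_{12}\,p_3\cdot j$ |
| 9 | $T_{[ijk]}\,\epsilon^{\mu\nu\rho\sigma}u^i_\mu u^j_\nu u^k_\rho\,j_\sigma$ | $n_jt_A$ | $\epsilon(p_1,p_2,p_3,j)$ |
| 9 | $M_{ijk}\,u^i_\mu u^j_\nu u^k_\rho\,\partial^\rho B^{\mu\nu}$, and $B\to\tilde B$ | $2t_M$ | $s_{34}\langle4\vert p_1p_2\vert4\rangle$ |

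**Table 1.** A minimal portal basis through $d=9$, for $\rho=1$ and $n_g$ generations. We write $S_{\mu\nu}=S_{ij}u^i_\mu u^j_\nu$, $S=S^\mu{}_\mu$ and $A_{\mu\nu}=A_{ij}u^i_\mu u^j_\nu$. The tensors $T$ and $M$ are $H$-invariant, with $M_{ijk}=-M_{jik}$ and $M_{[ijk]}=0$. $F$ is a SM field strength, $\ell$ a lepton doublet, and $\bar\psi\psi'\phi$ one of the three Yukawa structures. The $n_j=5n_g^2+1$ currents $j^\mu$ are the singlets $\bar\psi\gamma^\mu\psi$ and $\phi^\dagger i\overleftrightarrow D{}^\mu\phi$. Flavor indices and Hermitian conjugates are understood. In the last column the DALPs are numbered first, $s_{ab}=2p_a\cdot p_b$, and $j$ is the two-particle matrix element of the current.

The $d=8$ rows containing $S$ are multi-field versions of single-ALP operators [13, 14]. The structure in the last row is absent from the classification of Ref. [2].

### 3.5 Implications for the breaking pattern

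We use the following standard facts [21]. For compact semisimple $G$ and connected $H$, the real cohomology of $G/H$ is that of its invariant forms. The number $b_2$ is the dimension of the centre of $H$. The number $b_3$ is the dimension of the space of invariant quadratic forms on the Lie algebra of $G$ that vanish on that of $H$.

By [C1] there are no invariant one-forms. The closed invariant two-forms thus span a space of dimension $b_2$, and the exact invariant three-forms one of dimension $n_A-b_2$. Adding $b_3$ gives $N_7$ in Eq. (2.3). There are three consequences.

*The current portal is possible exactly when $H$ has a $U(1)$ factor.* Ref. [2] found this condition to be sufficient for the hypercharge portal. Every example of the hypercharge portal given there therefore admits a third type of $d=6$ interaction.

*The operator $A_{\mu\nu}\tilde B^{\mu\nu}$ either starts at $d=7$ or is a total derivative.* It is proportional to $A\wedge dB$, with $A=\frac12A_{ij}u^i\wedge u^j$, and so is equivalent to a multiple of $B\wedge dA$. On a symmetric coset $f_{ijk}=0$, and hence $dA=0$. The $d=8$ interaction attributed to this operator in Ref. [2] is absent, as are all its higher terms.

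*QCD-like cosets have a $d=7$ portal.* For $SU(N)^2\to SU(N)$ one has $b_3=1$, and $\omega$ is the Goldstone–Wilczek current. The next interaction after the Higgs portal is thus of dimension seven, rather than eight, even for exact $G$ and $\rho=1$.

### 3.6 Examples

| $G\to H$ | $n_S,n_A$ | $b_2,b_3$ | $t_S,t_M,t_A$ | Rank of $q$ lattice | $N_6$ | $N_7$ | $N_8$ | $N_9$ |
|---|---|---|---|---|---|---|---|---|
| $SU(2)\to U(1)$ | 1, 1 | 1, 0 | 0, 0, 0 | 3 | 2 | 0 | 215 | 18 |
| $SU(3)\to U(1)^2$ | 3, 3 | 2, 0 | 2, 4, 2 | 6 | 6 | 1 | 645 | 436 |
| $SU(N)^2\to SU(N)$, $N\ge3$ | 1, 0 | 0, 1 | 1, 0, 1 | 0 | 1 | 1 | 111 | 105 |
| $G_2\to SU(3)$ | 1, 1 | 0, 0 | 0, 0, 2 | 0 | 2 | 1 | 215 | 110 |

**Table 2.** Portal couplings for three generations.

For $SU(3)\to U(1)^2$, the cubic invariants come from the two triples of roots that sum to zero. Each triple gives a regular representation of the permutation group. For the QCD-like coset, the cubic invariants are the $d$ and $f$ symbols. For $G_2\to SU(3)$, where $\mathbf R=\mathbf 3\oplus\bar{\mathbf 3}$, they are the two $\epsilon$ tensors. This last coset has a hypercharge portal but no current portal.

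## 4 Phenomenological consequences for the LO Lagrangian

Consider $SU(2)\to U(1)$, with $Q$ proportional to $X=\mathsf B-\mathsf L$ or $\mathsf L_\mu-\mathsf L_\tau$. Since $e^{4\pi iT_3}=1$, we have $Q=nX/2$ with $n$ an integer, and

$$\mathcal L\supset-\frac{n}{4f_a^2}\,(a_1\partial_\mu a_2-a_2\partial_\mu a_1)\,J_X^\mu .\tag{4.1}$$

This normalization agrees with the quark coupling of Ref. [12].

The hypercharge portal of Ref. [2] is $(c_{Ba}/f_a^2)\,\epsilon_{ij}B^{\mu\nu}\partial_\mu a_i\partial_\nu a_j$. At low momentum transfer, Maxwell's equations turn it into Eq. (4.1) with $nJ_X/4$ replaced by $e\,c_Wc_{Ba}J_{\rm em}$, where $c_W=\cos\theta_W$. It couples to electric charge, whereas the current portal also reaches neutrinos and, for $\mathsf B-\mathsf L$, neutrons.

Now give the DALPs a small $H$-invariant mass $m_a$ and set the Higgs portal to zero. For a nucleon of electric charge $Q_N$, the non-relativistic amplitude has modulus $4m_am_N|C_N|$, and so

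$$
\sigma_N=\frac{C_N^2}{\pi}\left(\frac{m_am_N}{m_a+m_N}\right)^2,\qquad
C_N=\frac{1}{f_a^2}\Big(e\,c_Wc_{Ba}Q_N+\frac n4X_N\Big).\tag{4.2}
$$

Naive dimensional analysis gives $c_{Ba}\lesssim g_1/16\pi^2$ [2], which means $e\,c_Wc_{Ba}\lesssim\alpha/4\pi$. At equal $f_a$, the $\mathsf B-\mathsf L$ portal thus gives a proton cross section larger than the hypercharge portal by a factor of order $(n\pi/\alpha)^2\simeq2\times10^5\,n^2$ or more. Since $n$ is an integer, this coupling cannot be made small at fixed $f_a$ without vanishing.

## 5 Examples of UV completions

Both additional families arise from known renormalizable constructions.

For the current portal we follow Refs. [11, 12]. Take a scalar doublet of a global $SU(2)$, with unit charge under a new gauge field $Z'$, and give the fermions charges $nX$. Include right-handed neutrinos if $X=\mathsf B-\mathsf L$. Writing the doublet as $\sqrt2f_a\,\xi\,(0,1)^T$, its kinetic term contains $2f_a^2(Z'_\mu-\frac12\Gamma_\mu)^2$. Integrating out $Z'$ gives Eq. (4.1), along with four-fermion operators.

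Ref. [12] uses the current of $\mathsf B_1+\mathsf B_2-2\mathsf B_3$, which is not of the form (3.4). As Proposition 1 requires, the couplings that generate quark mixing in that model break $G$ explicitly.

For the $d=7$ term, take dark QCD with $N_c$ colors and give all dark quarks the same vector-like hypercharge $Y_q$. This preserves $SU(N)^2$ and leaves the dark pions neutral. Hypercharge then couples to the dark baryon current with strength $g_1N_cY_q$ [4, 7], which is Eq. (3.5). In general the periods of $\omega/g_1$ are the hypercharges of topological configurations, so the $b_3$ couplings that fix the cohomology class of $\omega$ are quantized.

## 6 Conclusions

We have classified the $G$-invariant couplings of darkly charged ALPs to the SM at all orders. The two operators of Ref. [2] exhaust $d=6$ when the SM is inert under $G$. If the SM is only required to carry no dark charge, there is also a quantized current portal, possible precisely when $H$ has an abelian factor. The only portal interaction that is not strictly invariant is $B\wedge\omega$, which is the whole $d=7$ Lagrangian. Proposition 3 and Eq. (3.7) give a minimal basis and its size at every higher dimension.

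The classification is local, and does not address theta terms or global anomalies. Disconnected $H$, dark gauge fields and operators that break $G$ explicitly are left for future work.

## A Proofs of the propositions

### A.1 Proof of Proposition 1

(a) Setting $\theta=0$ shows that $\rho(H)$ is a symmetry of the renormalizable SM. With the observed Yukawa couplings, the continuous internal symmetries that commute with the gauge group are generated by $Y,\mathsf B,\mathsf L_e,\mathsf L_\mu,\mathsf L_\tau$. These commute, so $Q_\alpha$ vanishes on the non-abelian generators.

If $Q_\alpha$ contains $y_\alpha Y$, define $B'=B+y_\alpha\Gamma^\alpha/g_1$. In terms of $B'$, this part of Eq. (3.2) is a gauge transformation with parameter $y_\alpha\beta^\alpha$, and can be dropped.

(b) Write $Q_\alpha=k_\alpha\mathsf B+\sum_rl_{\alpha r}\mathsf L_r$ and $\sigma_\alpha=3k_\alpha+\sum_rl_{\alpha r}$. The $SU(3)^2Q$ and $YQQ$ anomalies vanish identically. The $SU(2)^2Q$ and $Y^2Q$ anomalies are proportional to $\sigma_\alpha$. Thus $\sigma_\alpha=0$, which is Eq. (3.4), is sufficient.

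For necessity, note that a shift by $\epsilon^i$ has $\beta^\alpha=-\frac12f_{\alpha ij}\epsilon^i\theta^j+\dots$. Its anomaly contains a term proportional to

$$\sigma_\alpha f_{\alpha ij}\,\epsilon^i\theta^j\,W\tilde W .$$

Suppose a gauge-invariant local counterterm $C$ cancels it. Averaging over the rotations in [D2] removes the part of $C$ linear in $\theta$. The quadratic part $C_2$ equals $\frac12\int\theta^i\,\delta C_2/\delta\theta^i$, whose integrand is strictly gauge invariant. Its only term with the required fields, derivatives and parity is $s_{ij}\theta^i\theta^jW\tilde W$.

The variation of this term is symmetric in $ij$, while $\sigma_\alpha f_{\alpha ij}$ is antisymmetric. Hence $\sigma_\alpha f_{\alpha ij}=0$. Then $\sigma_\alpha T_\alpha$ commutes with all generators of the semisimple group $G$, so $\sigma_\alpha=0$.

On gauge-invariant operators, $\rho$ is now a homomorphism from the torus $H/[H,H]$, of dimension $b_2$, to the three-torus generated by the $\mathsf B/3-\mathsf L_r$. These homomorphisms form a lattice of rank $3b_2$.

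(c) Integrate the hypercharge portal by parts and use $\partial_\mu B^{\mu\nu}=g_1J_Y^\nu$. The two-DALP interaction antisymmetric in $ij$ becomes

$$-\sum_\chi\Big(g_1Y_\chi A_{ij}+\tfrac12f_{\alpha ij}Q^\chi_\alpha\Big)\,\theta^i\partial_\mu\theta^j\,j^\mu_\chi ,\tag{A.1}$$

where $j_\chi$ is the number current of $\chi$. Each term has a non-zero amplitude proportional to $(p_1-p_2)\cdot j_\chi$. The Higgs amplitude fixes $A_{ij}$, because $Q^\phi_\alpha=0$. The fermion amplitudes then fix $Q_\alpha$, because the matrices $f_{\alpha ij}$ of the abelian generators are linearly independent, again by semisimplicity. $\square$

### A.2 Proof of Proposition 2

We first solve the linearized problem. Denote the SM gauge fields by one-forms $V^a$, and regard Lagrangians as four-forms.

**Lemma 1.** *Let $L$ be a polynomial Lorentz-invariant Lagrangian, each term of which contains a SM field. Suppose it changes by a total derivative under constant shifts of $\theta^i$ and under $V^a\to V^a+d\zeta^a$. Then $L$ is the sum of a free operator, a total derivative, and terms of the form*

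$$V^a\wedge d\theta^i\wedge d\theta^j\wedge d\theta^k,\qquad \theta^i\,dV^a\wedge dV^b .\tag{A.2}$$

*Proof.* Promote $\zeta^a(x)$ to an odd field of ghost number one. Introduce odd constants $c^i$ of ghost number one and even constants $\kappa^a$ of ghost number two. Define a differential $\gamma$, anticommuting with $d$, by

$$\gamma\theta=c,\qquad\gamma V=-d\zeta,\qquad\gamma\zeta=\kappa,\qquad\gamma c=\gamma\kappa=\gamma\chi=0 .$$

We need two facts.

(i) As generators of the algebra we may take the building blocks of free operators, the $dx^\mu$, and the pairs $(\theta,c)$, $(\zeta,\kappa)$ and $(\partial_{(\mu_1}\cdots\partial_{\mu_{m-1}} V_{\mu_m)},\ \partial_{\mu_1}\cdots\partial_{\mu_m}\zeta)$. In each pair $\gamma$ maps the first member to the second, so the pairs drop out of the cohomology. Thus a $\gamma$-closed form of positive ghost number is $\gamma$-exact, and one of ghost number zero is built from free operators.

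(ii) The algebraic Poincaré lemma [18] states that a $d$-closed polynomial $p$-form with $p<4$ and no explicit coordinate dependence is $d$-exact up to a constant form. Here the constant form may depend on $c$ and $\kappa$. A Lorentz-invariant constant form vanishes for $p=1,2,3$.

At a fixed number of fields and derivatives, all spaces are completely reducible Lorentz representations, so every equation below can be projected on singlets. By hypothesis $\gamma L+dK_3=0$ for some three-form $K_3$. Applying $\gamma$ and using (ii) repeatedly gives

$$\gamma K_p+dK_{p-1}=0\quad(p=3,2,1),\qquad\gamma K_0=P(c,\kappa).$$

The polynomial $P$ has ghost number five. Both differentials preserve the number of fields of each type, if $c$ is counted as a $\theta$ and $\zeta,\kappa$ as a $V$. Since every term of $L$ contains a SM field, $P$ contains only monomials $\kappa c^3$ and $\kappa^2c$.

Let $\mathcal D=d+\gamma$. The equations above read $\mathcal D(L+K_3+\dots+K_0)=P$. We also have

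$$\mathcal D\theta=d\theta+c,\qquad\mathcal D(V+\zeta)=dV+\kappa ,$$

and each of $d\theta,c,dV,\kappa$ is $\mathcal D$-closed. In each monomial of $P$, replace the factors one at a time by $c\to-d\theta$ and $\kappa\to-dV$. Each step changes $P$ by a $\mathcal D$-exact term. The end result is a five-form, which vanishes. Hence $P=\mathcal D\Omega$. The four-form part of $\Omega$ comes from the last step and, for a suitable order of replacement, is of the form (A.2).

Subtracting $\Omega$, we may assume $P=0$. By (i), $K_0=\gamma U_0$. Then $\gamma(K_1-dU_0)=0$, so $K_1=dU_0+\gamma U_1$. Continuing upward gives $K_3=dU_2+\gamma U_3$ and $\gamma(L-dU_3)=0$. By (i), $L-dU_3$ is a free operator. $\square$

*Proof of the proposition.* The terms without SM fields are separately invariant, so remove them. Average the rest over $H$, the rotations in [D2] and constant gauge transformations. This changes it by a total derivative.

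Assign weight $0$ to $\theta$, weight $1$ to derivatives and SM bosons, and weight $3/2$ to fermions. All the symmetries preserve the weight, so we may work at fixed weight $w$.

The terms with the fewest fields satisfy the hypothesis of Lemma 1, because only the shifts and the linearized gauge transformations lower the number of fields. Project the resulting decomposition on singlets. The second structure in Eq. (A.2) is excluded by [C1]. In the first, $V^a$ must be $B$, and the coefficient must be an invariant $\omega_{ijk}$.

If this coefficient vanishes, subtract the total derivative and the covariantized free operator. The remainder has the same symmetries and starts with more fields.

A non-zero coefficient can occur only at $w=4$ with four fields. After the same subtraction, the Lagrangian is then $B\wedge\omega+L'$, where $L'$ has at least five fields. Since $B\wedge\omega$ is $G$-invariant, so is the action of $L'$. The three-form $\delta L'/\delta B$ at vanishing SM fields is therefore strictly $G$-invariant. It has three derivatives and at least four factors of $\theta$. Its lowest term must be shift invariant, which requires a derivative on every $\theta$, so it vanishes.

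Hypercharge gauge invariance at vanishing SM fields now gives $d\omega=0$. Conversely, if $d\omega=0$, the gauge variation of $B\wedge\omega$ is $d(\zeta\omega)$. We may therefore subtract $B\wedge\omega$ and continue.

A free operator of weight $w$ has at most $w$ fields. After finitely many steps the remainder is a total derivative at each order in $\theta$. $\square$

### A.3 Proof of Proposition 3 and its corollary

Modulo the free massless equations of motion, the derivatives of a field of helicity $s$ correspond to the polynomials in spinors $\lambda,\tilde\lambda$ whose degrees differ by $2s$. Call this space $\mathcal M$ for a scalar. A DALP always carries a derivative, so it corresponds to the subspace $\mathcal M_+$ of polynomials without constant term.

Let $\mathcal K(k,n)$ be the complex of on-shell differential forms that are multilinear in $k$ DALPs and $n\ge1$ unrestricted fields of any helicities, all distinguishable. Its differential is multiplication by $P_\mu dx^\mu$, where $P_\mu$ is the total momentum. Denote its cohomology by $\mathcal H^p(k,n)$. Then $\mathcal H^4$ is the space of on-shell free operators modulo divergences of free operators.

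**Lemma 2.**

(a) *$\mathcal H^p(k,n)=0$ for $p<\min(k+n+1,4)$.*

(b) *For $k+n\ge4$, an element of $\mathcal H^4(k,n)$ vanishes if and only if its contact amplitude does.*

*Proof.* First let $k=0$. The complex is the summand of fixed helicities in the Koszul complex of the four polynomials $\sum_a\lambda_a\tilde\lambda_a$. Over a polynomial ring, Koszul cohomology vanishes in degrees below the codimension of the common zero set [22].

Arrange the spinors in $2\times n$ matrices, so that the zero set is $\Lambda\tilde\Lambda^T=0$. Its stratum with $\operatorname{rank}\Lambda=r$ has dimension $r(n+2-r)+2(n-r)$. For $r=0,1,2$ the codimensions are $2n$, $n+1$ and $4$. The smallest is $\min(n+1,4)$, which proves (a) for $k=0$.

For $k>0$, the exact sequence $0\to\mathcal M_+\to\mathcal M\to\mathbb C\to0$ for one DALP gives

$$0\to\mathcal K(k,n)\to\mathcal K(k-1,n+1)\to\mathcal K(k-1,n)\to0 ,$$

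and hence an exact sequence

$$\mathcal H^{p-1}(k-1,n)\to\mathcal H^p(k,n)\to\mathcal H^p(k-1,n+1).\tag{A.3}$$

By induction on $k$, both outer terms vanish for $p<\min(k+n+1,4)$. This proves (a).

Now let $N=k+n\ge4$. For $p=4$, the left term of Eq. (A.3) vanishes by (a). Iterating, $\mathcal H^4(k,n)$ injects into $\mathcal H^4(0,N)$, which consists of spinor polynomials modulo the ideal generated by $P_\mu$.

This ideal is a complete intersection, so all its associated components have codimension four [22]. For $N\ge4$ only the rank-two stratum has that codimension. This stratum is irreducible, and the differentials of the four $P_\mu$ are independent on it. The ideal is therefore prime. A polynomial belongs to it exactly when it vanishes for all complex momentum-conserving kinematics, which proves (b). $\square$

The lemma remains true after imposing Bose or Fermi symmetry and taking singlets, since these operations select direct summands of the complex.

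*Spanning.* By Proposition 2 it suffices to treat strictly invariant operators. The leading term of such an operator is a free portal operator with $N\ge3$ fields. If $N\ge4$, Lemma 2(b) expresses it through the chosen set, divergences of free operators, and free equations of motion.

If $N=3$, there are two DALPs, and the SM field must be $B_{\mu\nu}$. Integrate all derivatives off $B_{\mu\nu}$. On shell, the DALP factors have spins $(\frac r2,\frac r2)$ and $(\frac{r'}2,\frac{r'}2)$. Their product contains $(1,0)$ and $(0,1)$ only for $r=r'$, and then once each. The operator is thus $\Box^{r-1}(A_{ij}\partial_\mu\theta^i\partial_\nu\theta^j)$ times $B^{\mu\nu}$ or $\tilde B^{\mu\nu}$. For $r>1$ it is removed by integrating by parts and using $\Box B_{\mu\nu}=0$. For $r=1$, its covariantization is of type 1, or is equivalent to a multiple of $B\wedge dA$, which is of type 2.

Now covariantize these free identities. Divergences remain total derivatives. The free equations of motion become those of the SM plus the DALP kinetic term, and terms proportional to them are removed by field redefinitions. What is left is strictly invariant. It has either the same weight and more fields, or a lower weight and a factor of the Higgs mass parameter. The process terminates because the number of fields in a leading term is bounded by the weight.

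*Independence.* Suppose a combination of the listed operators leaves all tree amplitudes unchanged at first order, and work at lowest order in the Higgs mass parameter. Only type 1 contributes to $a_ia_j\to e\bar e$ at second order in momenta. By Eq. (A.1), its coefficient vanishes.

All remaining operators have at least four fields. Those with the fewest fields, say $N$, contribute to $N$-point amplitudes only through their contact terms. For type 3 these are independent by construction. Type 2 gives $\omega_{ijk}\,\epsilon(p_1,p_2,p_3,\varepsilon_4)\neq0$. This has $d=7$, whereas type 3 operators with the same fields have $d\ge8$. Hence all coefficients vanish. $\square$

*Proof of the corollary.* Portal operators have $k+n\ge3$. By Lemma 2(a), their complex has cohomology only in degree four, so its Euler characteristic equals $\dim\mathcal H^4$. Since $\det(1-xg)=\sum_p(-x)^p\,\mathrm{ch}_{\Lambda^p}(g)$, this Euler characteristic is the integral in Eq. (3.7). Its three-field part is $2n_Ax^6$, from $A_{\mu\nu}B^{\mu\nu}$ and $A_{\mu\nu}\tilde B^{\mu\nu}$. Proposition 3 replaces the latter $n_A$ operators by the $n_A-b_2+b_3$ operators of type 2. $\square$

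## B The basis through dimension nine

**Counting.** Write $\mathbf v=(\frac12,\frac12)$, $\mathbf a=(1,0)\oplus(0,1)$ and $\mathbf s=(1,1)$. The relevant on-shell bosonic SM singlets are as follows.

- Dimension two: one scalar $\phi^\dagger\phi$, and $B_{\mu\nu}$ in $\mathbf a$.
- Dimension three: $5n_g^2+2$ vectors, and $\partial B$ in $(\frac32,\frac12)\oplus(\frac12,\frac32)$.
- Dimension four, scalars: $8+6n_g^2$, from $(\phi^\dagger\phi)^2$, $|D\phi|^2$, $FF$, $F\tilde F$ and the Yukawa structures.
- Dimension four, copies of $\mathbf a$: $1+2+3n_g^2+5n_g^2$, from $D\phi^\dagger D\phi$, $\phi^\dagger F\phi$, $\bar\psi\sigma\psi'\phi$ and $\bar\psi\psi D$.
- Dimension four, copies of $\mathbf s$: $3+3+10n_g^2$, from $\phi^\dagger\phi D^2$, $FF$ and $\bar\psi\psi D$.

Multiplying by $\det(1-xg)=1-x\mathbf v+x^2\mathbf a-\dots$ gives

$$
x^2(\mathbf 1+\mathbf a)+x^3(5n_g^2-1)\mathbf v+x^4\big[(8+n_g^2)\mathbf 1+(2+3n_g^2)\mathbf a+(4+5n_g^2)\mathbf s\big]+\dots,\tag{B.1}
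$$

where spins that cannot contribute are omitted.

At dimension five we need only the spins $(j_L,j_R)$ with both entries integer, which can pair with $uu$. Such an operator has either two fermions of equal chirality and an even number of Higgs fields, or an odd number of Higgs fields and no net fermion chirality. Hypercharge leaves only $\ell\ell\phi\phi$ and its conjugate. These add $x^5[n_g(n_g+1)\mathbf 1+\frac12n_g(n_g-1)\mathbf a]$ to Eq. (B.1).

The relevant terms of $Z_D$ with two and three DALPs are

$$
\begin{aligned}
&x^4\big[n_S(\mathbf 1+\mathbf s)+n_A\mathbf a\big]+x^5(n_S+n_A)\mathbf v+x^6\big[n_S\mathbf 1+n_A\mathbf a\big],\\
&x^6(t_S+t_M+t_A)\mathbf v+x^7\big[(t_S+t_M)\mathbf 1+(t_S+2t_M+t_A)\mathbf a\big].
\end{aligned}\tag{B.2}
$$

They come from $uu$, $u\nabla u$, $\nabla u\nabla u$, $uuu$ and $uu\nabla u$, in that order. In the last case $\nabla u$ has spin $\mathbf s$. The pair $uu$ in $\mathbf s$ is symmetric, and gives $\mathbf 1+\mathbf a$ with $t_S+t_M$ invariants. The pair in $\mathbf a$ is antisymmetric, and gives $\mathbf a$ with $t_M+t_A$ invariants.

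Each of $\mathbf 1,\mathbf v,\mathbf s$ pairs with itself to give one singlet, and $\mathbf a$ gives two. The integral in Eq. (3.7) is then $n_S+2n_A$ at $d=6$ and zero at $d=7$. At the next two orders,

$$
\begin{aligned}
N_8&=(12+11n_g^2)\,n_S+(5+11n_g^2)\,n_A,\\
N_9&=n_g(n_g+1)\,n_S+n_g(n_g-1)\,n_A+(5n_g^2+1)(t_S+t_M+t_A)+t_S+3t_M .
\end{aligned}\tag{B.3}
$$

Setting $n_g=3$ gives Eq. (2.3).

**Independence.** The entries of Table 1 add up to Eq. (B.3), so it remains to show that their contact amplitudes are independent. Amplitudes with different particles, helicities or symmetry in the DALP indices cannot cancel. For two DALPs this leaves only $s_{12}^2$ and $s_{13}^2+s_{14}^2$, which are independent. For three DALPs there are three checks.

1. The three permutations of $s_{12}(s_{13}+s_{23})$ are independent. They are even under exchange of the Higgs momenta, while the amplitudes of the Higgs current are odd.

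2. At fixed generic $p_1,p_2,p_3$, the vectors $j=p_4-p_5$, or $j=\langle4|\gamma|5]$, span the space orthogonal to $p_1+p_2+p_3$. A relation among the current operators would therefore make
$$y_1s_{23}\,p_1+y_2s_{13}\,p_2+y_3s_{12}\,p_3+y_0\,\epsilon(p_1,p_2,p_3,\cdot)$$
parallel to $p_1+p_2+p_3$ for all momenta. This forces all the constants $y_a$ to vanish.

3. The last row has an amplitude proportional to $\langle4|p_1p_2|4\rangle\,(M_{ijk}s_{34}+M_{jki}s_{14}+M_{kij}s_{24})$. The only linear relation among these invariants is $s_{14}+s_{24}+s_{34}=0$. The amplitude thus vanishes only if $M$ is totally antisymmetric, and then $M=0$.

Table 1 is therefore a basis. $\square$

## References

[1] H. Georgi, D. B. Kaplan and L. Randall, Phys. Lett. B 169 (1986) 73.

[2] N. M. Arenaza, E. Fernández-Martínez, B. Gavela, E. E. Jenkins, A. V. Manohar, P. Quílez and T. Steingasser, *Darkly Charged ALPs*, arXiv:2607.09852.

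[3] S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2239; C. G. Callan, S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2247.

[4] J. Wess and B. Zumino, Phys. Lett. B 37 (1971) 95; E. Witten, Nucl. Phys. B 223 (1983) 422.

[5] E. D'Hoker and S. Weinberg, *General effective actions*, hep-ph/9409402.

[6] T. Brauner and H. Kolešová, *Gauged Wess-Zumino terms for a general coset space*, arXiv:1809.05310.

[7] J. Goldstone and F. Wilczek, Phys. Rev. Lett. 47 (1981) 986.

[8] J. Davighi, S. Moldovsky, H. Murayama, C. Scherb and N. Selimović, *Topological Freeze-out by Semi-Annihilation*, arXiv:2506.05468.

[9] S. Weinberg, Phys. Rev. Lett. 17 (1966) 616; Y. Tomozawa, Nuovo Cim. A 46 (1966) 707.

[10] J. Davighi, A. Greljo and N. Selimović, *Topological Portal to the Dark Sector*, arXiv:2401.09528.

[11] J. Davighi and N. Lohitsiri, *WZW terms without anomalies: generalised symmetries in chiral Lagrangians*, arXiv:2407.20340.

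[12] J. Davighi, A. Greljo, L. Schöneweiß and N. Selimović, *Opening the Topological Portal to Dark Sectors with Colliders*, arXiv:2609.10681.

[13] H. Song, H. Sun and J.-H. Yu, *Effective Field Theories of Axion, ALP and Dark Photon*, arXiv:2305.16770.

[14] C. Grojean, J. Kley and C.-Y. Yao, *Hilbert series for ALP EFTs*, arXiv:2307.08563.

[15] B. Henning, X. Lu, T. Melia and H. Murayama, *Operator bases, S-matrices, and their partition functions*, arXiv:1706.08520.

[16] L. Gráf, B. Henning, X. Lu, T. Melia and H. Murayama, *Hilbert Series, the Higgs Mechanism, and HEFT*, arXiv:2211.06275.

[17] J. Bijnens, S. B. Gudnason, J. Yu and T. Zhang, *Hilbert series and higher-order Lagrangians for the O(N) model*, arXiv:2212.07901.

[18] G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rept. 338 (2000) 439.

[19] B. Henning and T. Melia, *Constructing effective field theories via their harmonics*, arXiv:1902.06754.

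[20] G. Moore and P. Nelson, Phys. Rev. Lett. 53 (1984) 1519.

[21] C. Chevalley and S. Eilenberg, Trans. Am. Math. Soc. 63 (1948) 85; A. L. Onishchik, *Topology of Transitive Transformation Groups*, Barth (1994).

[22] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer (1995), Chs. 17 and 18.
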